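\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gns}{\gamma_{\mathrm{ns}}}

\begin{document}

\title{Morita equivalence for finite spectral triples\\ and the Standard Model with several generations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC-class:} Primary: 58B34; Secondary: 46L87, 16G20, 81T13.\\
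\textit{Keywords:} finite spectral triples; Morita equivalence; Standard Model; quivers.}}

\begin{abstract}\noindent
A finite real spectral triple has the property (M) of D'Andrea and D{\k a}browski if its Hilbert space is a Morita equivalence bimodule between the algebra and the Clifford algebra. For every finite-dimensional algebra, bimodule and grading, we decide whether a Dirac operator with this property exists. The criterion is numerical, and when it holds almost every Dirac operator has the property. For the Standard Model with any number $g$ of generations, it reads $|\tr(\gamma P)|\leq\frac12\tr\,P$ for the four minimal central projections $P$ of the complexified algebra. In KO-dimension $6$, generic Yukawa matrices leave one grading up to sign. For this grading we classify the Dirac operators with the property (M), determine the Yukawa matrices that occur, and find the least number of terms to be added to them: generically, two for $g=1$ and three for $g\geq2$. In the latter case the color symmetry is completely broken.
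\end{abstract}

\section{Introduction}

Noncommutative geometry describes the Standard Model by the product of a spin manifold with a finite spectral triple. The algebra of the finite factor is
$$
A_F=\C\oplus\Q\oplus M_3(\C)\;,
$$
and its Hilbert space has the elementary fermions and their antiparticles as a basis \cite{CCM07,CM08}. On the manifold, spinor fields implement a Morita equivalence between functions and sections of the Clifford bundle \cite{Ply86}. Building on \cite{LRV12}, D'Andrea and D{\k a}browski \cite{DD16} asked the same of the finite factor and called this requirement the \emph{property (M)}. It has a weaker version, the \emph{property (M) with grading}, in which the grading is counted among the generators of the Clifford algebra. In \cite{DDM21} the two versions are called \emph{spin} and \emph{even-spin}.

For one generation, it is shown in \cite{DD16} that both versions fail for the standard grading. For a non-standard grading, here denoted by $\gns$, that paper gives some necessary conditions and two families of examples. Under a hypothesis on the Yukawa couplings, adding two terms to the Dirac operator of Chamseddine and Connes yields the property (M) with grading, and adding a third yields the property (M). Kurkov and Lizzi \cite{KL18} computed the spectral action of a three-generation version of this model, and listed entries that must not vanish. D{\k a}browski \cite{Dab17} noted that the unmodified operator also fails for three generations. The later classification results \cite{DDS18,DS19} concern a different Morita condition, the Hodge property. As far as we know, no explicit necessary and sufficient condition for the property (M) has been given, even for one generation.

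We solve the existence problem for all finite real spectral triples. Given the algebra, the Hilbert space, the real structure and the grading, Theorem~\ref{thm:main} decides from the multiplicities alone whether some Dirac operator has the property (M), or the property (M) with grading. If one does, so do all Dirac operators outside a proper algebraic subset.

For the Standard Model with $g$ generations this reduces to four inequalities, valid for all gradings, including those that distinguish the generations (Theorem~\ref{thm:gradings}). In KO-dimension $6$ and for generic Yukawa matrices they force $\gamma=\pm\gns$. For this grading we classify the Dirac operators with either version of the property, for every $g$ (Theorem~\ref{thm:class}). The case $g=1$ contains both theorems of \cite[\S6]{DD16} and removes their hypothesis on the Yukawa couplings. For $g\geq2$, the operators obtained from those of \cite[\S6.1]{DD16} by promoting the coefficients to matrices never have the property (M), even with grading. We find exactly which Yukawa matrices can be completed to an operator that has it, and how many new terms this takes (Theorem~\ref{thm:min}).

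Our method is to read each column of the Krajewski diagram \cite{Kra98,PS98} as a unitary representation of a quiver. The dimension vectors of irreducible representations of quivers were described by Le Bruyn and Procesi \cite{LP90} and, in the unitary setting, by Sergeichuk \cite{Ser98}. Lemma~\ref{lemma:graded} is in substance a case of their results. We prove it directly, by a dimension count of the kind used by Kac \cite{Kac80}. Removing the grading from the generators needs a further argument.

The paper is arranged as follows. In \S\ref{sec:setup} we fix the notation, and in \S\ref{sec:first} we reduce the problem to the columns. The general theorem is proved in \S\ref{sec:M}. The gradings of the Standard Model are treated in \S\ref{sec:grading} and its Dirac operators in \S\ref{sec:dirac}. In \S\ref{sec:remarks} we discuss color symmetry and orientability, and \S\ref{sec:concl} contains some closing comments.

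\section{Mathematical set-up}\label{sec:setup}

Throughout, $H$ is a finite-dimensional complex Hilbert space and $A\subset\End_{\C}(H)$ is a real or complex $*$-algebra containing the identity. We write $A_{\C}$ for its complex span, and a prime denotes the commutant. We fix signs $\epsilon,\epsilon',\epsilon''$ and an antiunitary $J$ with $J^2=\epsilon$, such that $A^\circ:=JAJ^{-1}$ commutes with $A$. In the \emph{even} case we also fix a grading $\gamma=\gamma^*=\gamma^{-1}\in A'$ with $J\gamma=\epsilon''\gamma J$. In the \emph{odd} case we put $\gamma:=1$.

\begin{df}
A \emph{Dirac operator} is a selfadjoint operator $D$ on $H$ such that $JD=\epsilon'DJ$, such that $\gamma D=-D\gamma$ in the even case, and such that the 1st order condition holds:
$$
[[D,a],b]=0\qquad\forall\;a\in A,\ b\in A^\circ\;.
$$
\end{df}

The Dirac operators form a real vector space $\mathcal{D}$. Given $D$, let $\Omega^1$ be the complex span of the operators $a[D,b]$ with $a,b\in A$. Let $\Cl_{\mathrm o}$ be the complex $*$-algebra generated by $A$ and $\Omega^1$, and $\Cl_{\mathrm e}$ the one generated by $\Cl_{\mathrm o}$ and $\gamma$. Then $\Cl_{\mathrm o}\subset\Cl_{\mathrm e}\subset(A^\circ)'$. In finite dimensions, the Morita conditions of \cite[\S2 and \S6]{DD16} take the following form.

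\begin{df}
$D$ has the \emph{property (M)} if $\Cl_{\mathrm o}=(A^\circ)'$. It has the \emph{property (M) with grading} if $\Cl_{\mathrm e}=(A^\circ)'$.
\end{df}

Write $A_{\C}=\bigoplus_{i\in I}M_{n_i}(\C)$, and call $P_i$ the unit of the $i$-th block. Decomposing $H$ under the commuting algebras $A_{\C}$ and $A^\circ_{\C}$ gives
$$
H=\bigoplus_{j\in I}K_j\otimes\C^{n_j}\;,\qquad K_j=\bigoplus_{i\in I}\C^{n_i}\otimes V_{ij}\;,
$$
where $A_{\C}$ acts on the factors $\C^{n_i}$ and $A^\circ_{\C}$ on the factors $\C^{n_j}$. The $j$-th summand of $H$ is the range of $JP_jJ^{-1}$, and
$$
(A^\circ)'=\bigoplus\nolimits_{j}\End(K_j)\;.
$$
We call the spaces $K_j$ the \emph{columns}, and set $m_{ij}:=\dim V_{ij}$.

The grading commutes with $A$ and $A^\circ$, so it acts on each $V_{ij}$. We denote its eigenspaces by $V_{ij}^\pm$ and $K_j^\pm$, and put
$$
\tau_j:=|\dim K_j^+-\dim K_j^-|\quad\text{(even case)},\qquad \tau_j:=0\quad\text{(odd case)}.
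$$
Conjugation by $J$ shows that $m_{ji}=m_{ij}$ and, in the even case, $\tr(\gamma|_{V_{ji}})=\epsilon''\,\tr(\gamma|_{V_{ij}})$.

\section{The 1st order condition}\label{sec:first}

Averaging over the unitary group of $A_{\C}$ gives a projection onto $A'$:
$$
E(x):=\int_{\U(A_{\C})}uxu^*\,du\;.
$$
It preserves adjoints, satisfies $E([x,a])=0$ for $a\in A$, and commutes with conjugation by any unitary that normalizes $A_{\C}$. The same formula defines $E$ on each $\End(K_j)$. Let $\X_j$ be the real vector space of selfadjoint operators $X$ on $K_j$ that satisfy $E(X)=0$ and, in the even case, are odd.

The following is a convenient form of the known decomposition of $D$ (cf.~\cite[\S3.4]{Kra98}, \cite[\S4]{DD16} and \cite[\S3]{DDS18}).

\begin{prop}\label{prop:D0}
The map $D\mapsto D_0:=D-E(D)$ is a linear surjection $\mathcal{D}\to\bigoplus_j\X_j$. The space $\Omega^1$ is the $A_{\C}$-bimodule generated by $D_0$, so $\Cl_{\mathrm o}$ is generated by $A_{\C}$ and $D_0$.
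\end{prop}

\begin{proof}
We have $D_0=\int u[u^*,D]\,du\in\Omega^1$ and $[D,a]=[D_0,a]$ for $a\in A$. This proves the second statement. It also shows that $D_0$ lies in $(A^\circ)'$, and is odd in the even case. Clearly $D_0=D_0^*$ and $E(D_0)=0$.

Conversely, let $X\in\bigoplus_j\X_j$. Since $X$ commutes with $A^\circ$, the operator $JXJ^{-1}$ commutes with $A$. Hence $D:=X+\epsilon'JXJ^{-1}$ is a Dirac operator with $D_0=X$.
\end{proof}

\begin{prop}\label{prop:columns}
Let $D$ be a Dirac operator, and write $D_0=\bigoplus_jX_j$.
\begin{itemize}
\item[i)] $D$ has the property (M) if and only if each $K_j$ is irreducible under $A$ and $X_j$, and these representations are pairwise unitarily inequivalent. The same holds for the property (M) with grading if $\gamma$ is added to $A$ and $X_j$.
\item[ii)] Each of the two properties holds exactly where a certain real polynomial on $\mathcal{D}$ does not vanish.
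\end{itemize}
\end{prop}

\begin{proof}
(i) By the bicommutant theorem, a unital $*$-subalgebra of $\bigoplus_j\End(K_j)$ is the whole algebra if and only if its commutant on $\bigoplus_jK_j$ consists of the operators that are scalar on each $K_j$. Now apply Schur's lemma and Prop.~\ref{prop:D0}.

(ii) The property (M) says that $\Cl_{\mathrm o}'=A^\circ_{\C}$. Let $\{\xi_k\}$ be a basis of a complement of $A^\circ_{\C}$ in $A'$. The property holds if and only if the commutators $[D_0,\xi_k]$ are linearly independent, that is,
$$
\det\Big(\tr\big([D_0,\xi_k]^*[D_0,\xi_l]\big)\Big)_{k,l}\neq0\;.
$$
For the version with grading, replace $A'$ by $A'\cap\{\gamma\}'$.
\end{proof}

We now attach a graph to a column $K_j$. In the even case its vertices are the pairs $v=(i,\pm)$ with $V_v:=V_{ij}^\pm\neq0$. In the odd case they are the indices $v=i$ with $V_v:=V_{ij}\neq0$. In both cases we say that $v$ lies over $i$, and we put $n_v:=n_i$ and $d_v:=\dim V_v$.

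Let $v$ lie over $i$ and $w$ over $k$. Define $U_{vw}\subset\Hom(\C^{n_k},\C^{n_i})$ to be zero if we are in the even case and $v,w$ have the same sign. Otherwise, let it be the whole space if $i\neq k$, and the space of traceless matrices if $i=k$. Then $\X_j$ is the selfadjoint part of $\bigoplus_{v,w}U_{vw}\otimes\Hom(V_w,V_v)$. We join $v$ and $w$ by $a_{vw}:=\dim U_{vw}$ edges. Thus $a_{vw}=a_{wv}=n_in_k-\delta_{ik}$ whenever the signs allow an edge, and
\begin{equation}\label{eq:dimX}
\dim_{\mathbb{R}}\X_j=\sum\nolimits_vd_vr_v\;,\qquad\text{where}\quad r_v:=\sum\nolimits_wa_{vw}d_w\;.
\end{equation}

Expanding the blocks of $X\in\X_j$ in bases of the spaces $U_{vw}$, we get $a_{vw}$ linear maps $V_w\to V_v$ for each pair of vertices. We call them the \emph{flavor matrices} of $X$. The subspaces of $K_j$ invariant under $A$ and $\gamma$ are those of the form $\bigoplus_v\C^{n_v}\otimes W_v$ with $W_v\subset V_v$. Such a subspace is invariant under $X$ if and only if every flavor matrix $V_w\to V_v$ maps $W_w$ into $W_v$. We then say that $(W_v)$ is an \emph{invariant family}. Since $X=X^*$, the orthogonal complements form an invariant family too.

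\section{The property (M)}\label{sec:M}

Call a column \emph{rigid} if it is an irreducible $A_{\C}$-module and, in the odd case, has dimension one. Equivalently, its graph has a single vertex $v$, with $d_v=1$ and $a_{vv}=0$. A rigid column has $\X_j=0$. For the other columns we consider two conditions.
\begin{itemize}
\item[(C1)] $\tau_j+2m_{ij}/n_i\leq\dim K_j$ for all $i\in I$.
\item[(C2)] If the image of $A_{\C}$ in $\End(K_j)$ is isomorphic to $\C\oplus\C$, then $\dim K_j=2$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $(A,H,J,\gamma)$ be as in \S\ref{sec:setup}, even or odd.
\begin{itemize}
\item[i)] There is a Dirac operator with the property (M) with grading if and only if every non-rigid column satisfies (C1) and (C2), and no two rigid columns are isomorphic as graded $A_{\C}$-modules.
\item[ii)] There is a Dirac operator with the property (M) if and only if every non-rigid column satisfies (C1) and (C2), and no two rigid columns are isomorphic as $A_{\C}$-modules.
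\end{itemize}
In each case, if such operators exist, they form the complement of a proper real algebraic subset of $\mathcal{D}$. In particular they form an open dense set of full measure.
\end{thm}

The proof rests on three lemmas. In all of them $K=K_j$ is a fixed non-rigid column, and we drop the index $j$.

\begin{lemma}\label{lemma:graph}
Condition (C1) holds if and only if $r_v\geq d_v$ for every vertex $v$. If (C1) and (C2) hold, then the graph is connected, and either $r_v>d_v$ for some $v$, or $K$ is the sum of two inequivalent one-dimensional $A_{\C}$-modules.
\end{lemma}

\begin{proof}
In the odd case $r_i=n_i\dim K-m_i$, which gives the first claim. In the even case, a vertex $v=(i,\pm)$ has $r_v=n_i\dim K^\mp-\dim V_i^\mp$. So $r_v\geq d_v$ means
$$
m_i\leq n_i\dim K^\mp\;.
$$
This inequality is automatic if $(i,\pm)$ is not a vertex, because then $V_i=V_i^\mp$. Since $2\min(\dim K^+,\dim K^-)=\dim K-\tau$, the first claim follows.

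Assume (C1) and (C2). In the odd case any two distinct vertices are adjacent. In the even case each vertex has a neighbor, since $r_v>0$. Moreover, two vertices of opposite sign are adjacent unless they lie over the same $i$ and $n_i=1$. Suppose that the graph is disconnected, and choose one edge in each of two components. The positive end of either edge is not adjacent to the negative end of the other. So the edges join $(i,+)$ to $(k,-)$ and $(k,+)$ to $(i,-)$, with $i\neq k$ and $n_i=n_k=1$. Any further vertex would be adjacent to both edges, so there is none. Then $A_{\C}$ acts through $\C\oplus\C$ and $\dim K\geq4$, against (C2).

Finally, suppose that $r_v=d_v$ for all $v$, and choose $v$ with $d_v$ minimal. The equation $d_v=\sum_wa_{vw}d_w$ forces $v$ to have a single neighbor $w$, with $a_{vw}=1$ and $d_w=d_v$. As $n_i^2-1$ is never $1$, the vertices $v$ and $w$ lie over two different blocks of size one. By the same argument $v$ is the only neighbor of $w$. By connectedness there are no other vertices, and (C2) gives $\dim K=2$.
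\end{proof}

\subsection{Columns with a grading}

\begin{lemma}\label{lemma:graded}
If $K$ is irreducible under $A$, $\gamma$ and $X$ for some $X\in\X$, then (C1) and (C2) hold. If (C1) and (C2) hold, then $K$ is irreducible under $A$, $\gamma$ and $X$ for almost every $X\in\X$.
\end{lemma}

\begin{proof}
Suppose that $K$ is irreducible and that $r_v<d_v$ for some $v$. The flavor matrices leaving $V_v$ combine into a map from $V_v$ to a space of dimension $r_v$, so they have a common null vector $z\neq0$. Then $\C^{n_v}\otimes z$ is invariant, hence equal to $K$. Thus $v$ is the only vertex, $d_v=1$ and $a_{vv}=r_v=0$. So $K$ is rigid, a contradiction. This proves (C1).

If $A_{\C}$ acts through $\C\oplus\C$, its image is generated by an involution $\sigma$, and $E(X)=0$ means that $X$ anticommutes with $\sigma$. Let $z$ be a common eigenvector of the commuting operators $\sigma$, $\gamma$ and $X^2$. The span of $z$ and $Xz$ is invariant, so $\dim K=2$. This proves (C2).

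Conversely, assume (C1) and (C2). Fix integers $0\leq b_v\leq d_v$, not all equal to $0$ and not all equal to $d_v$, and put $c_v:=d_v-b_v$. The families $(W_v)$ with $\dim W_v=b_v$ form a product of Grassmannians, of real dimension $2\sum_vb_vc_v$. The operators $X\in\X$ for which a given family is invariant are those that are block diagonal for $V_v=W_v\oplus W_v^\perp$. They form a subspace of real codimension $2\sum_{v,w}a_{vw}b_vc_w$. Hence the pairs consisting of an operator and an invariant family of these dimensions form a manifold of dimension $\dim\X-2\kappa$, where
$$
\kappa:=\sum\nolimits_{v,w}a_{vw}b_vc_w-\sum\nolimits_vb_vc_v\;.
$$
If $\kappa>0$, the projection of this manifold to $\X$ has measure zero. There are finitely many choices of $(b_v)$, so it suffices to prove that $\kappa>0$.

Put $x_v:=b_v/d_v$. The identity
$$
x_v(1-x_w)+x_w(1-x_v)=x_v(1-x_v)+x_w(1-x_w)+(x_v-x_w)^2
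$$
and the symmetry of $a_{vw}$ give
$$
\kappa=\sum_vd_v\,x_v(1-x_v)\,(r_v-d_v)+\frac12\sum_{v,w}a_{vw}d_vd_w\,(x_v-x_w)^2\;.
$$
By Lemma~\ref{lemma:graph}, all terms are non-negative and the graph is connected. If $\kappa=0$, the $x_v$ therefore have a common value, which lies strictly between $0$ and $1$. It follows that $r_v=d_v$ for all $v$. Lemma~\ref{lemma:graph} then gives $d_v=1$ for all $v$, which is incompatible with $0<b_v<d_v$.
\end{proof}

\subsection{Removing the grading}

\begin{lemma}\label{lemma:ungraded}
In the even case, the following statements hold.
\begin{itemize}
\item[i)] Suppose that $K$ is irreducible under $A$, $\gamma$ and $X$, but reducible under $A$ and $X$. Then some odd selfadjoint unitary $\theta$ on $K$ commutes with $A$ and $X$. In particular $\dim V_i^+=\dim V_i^-$ for all $i$.
\item[ii)] If (C1) and (C2) hold, then $K$ is irreducible under $A$ and $X$ for almost every $X\in\X$.
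\end{itemize}
\end{lemma}

\begin{proof}
(i) The commutant of $A$ and $X$ is a $*$-algebra stable under conjugation by $\gamma$. Its even part is $\C$, and it is larger than $\C$. So it contains an odd selfadjoint element $\theta\neq0$. The square of $\theta$ is even, hence a positive scalar, and we may normalize it to $1$. Then $\theta$ is given by unitaries $V_i^+\to V_i^-$.

(ii) Let $\Theta$ be the set of odd selfadjoint unitaries on $K$ commuting with $A$. By (i) and Lemma~\ref{lemma:graded}, it suffices to show that almost every $X$ commutes with no element of $\Theta$. We may assume that $\Theta$ is not empty. It is then a product of unitary groups, of dimension $\frac12\sum_vd_v^2$.

For $\theta\in\Theta$, the map $X\mapsto\theta X\theta$ is an involution of $\X$. Its two eigenspaces are exchanged by the real-linear automorphism $X\mapsto\sqrt{-1}\,\gamma X$ of $\X$. So the operators commuting with $\theta$ form a subspace of codimension $\frac12\dim\X$. By \eqref{eq:dimX}, the commuting pairs $(\theta,X)$ form a manifold of dimension
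$$
\dim\X-\tfrac12\sum\nolimits_vd_v(r_v-d_v)\;.
$$
Since $\Theta$ is not empty, every $m_i$ is even, which excludes the last alternative of Lemma~\ref{lemma:graph}. The sum is therefore positive, and the projection of this manifold to $\X$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Either property implies (C1) and (C2) for the non-rigid columns, by Prop.~\ref{prop:columns} and Lemma~\ref{lemma:graded}. On a rigid column $X_j=0$. So two rigid columns are equivalent in the sense of Prop.~\ref{prop:columns} exactly when they are isomorphic as $A_{\C}$-modules, respectively as graded $A_{\C}$-modules. This proves necessity.

For sufficiency, note that $\X_j\neq0$ for each non-rigid column, by \eqref{eq:dimX} and Lemma~\ref{lemma:graph}. Lemmas~\ref{lemma:graded} and~\ref{lemma:ungraded} then provide $X_j\neq0$ such that $K_j$ is irreducible under $A$ and $X_j$. Rescale these operators so that their norms are pairwise distinct. Now no non-rigid column is equivalent to any other column. The rigid columns are irreducible, and are pairwise inequivalent by hypothesis. By Prop.~\ref{prop:D0} there is a Dirac operator with $D_0=\bigoplus_jX_j$, and by Prop.~\ref{prop:columns}(i) it has the required property. The last assertion follows from Prop.~\ref{prop:columns}(ii).
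\end{proof}

\section{The gradings of the Standard Model}\label{sec:grading}

From now on $A=A_F$, acting on the Hilbert space of $g\geq1$ generations of fermions with right-handed neutrinos \cite{CCM07,CM08}. The algebra $A_{\C}$ has four blocks, labelled $1,\bar1,2,3$, of sizes $1,1,2,3$. An element $(\lambda,q,m)\in A_F$ has components $\lambda,\bar\lambda,q,m$ in these blocks. The spaces $V_{ij}$ are
$$
\begin{array}{c|cccc}
 & j=1 & j=\bar1 & j=2 & j=3\\ \hline
i=1 & V_\nu\oplus V_{\bar\nu} & V_{\bar e} & V_{\bar L} & V_u\\
i=\bar1 & V_e & 0 & 0 & V_d\\
i=2 & V_L & 0 & 0 & V_Q\\
i=3 & V_{\bar u} & V_{\bar d} & V_{\bar Q} & 0\\ \hline
\dim K_j & 8g & 4g & 4g & 4g
\end{array}
$$
Here each $V_x$ is a copy of $\C^g$. The labels $\nu,e,u,d$ denote the right-handed singlets, $L,Q$ the left-handed doublets, and a bar an antiparticle. The real structure exchanges $x$ and $\bar x$, and $\epsilon=\epsilon'=1$. For $g=1$ these are the data of \cite[\S3.2]{DD16}. KO-dimension $6$ corresponds to $\epsilon''=-1$. For $x=e,L,u,d,Q$ we write $\gamma_x$ for the action of $\gamma$ on $V_x$, and $t_x$ for its trace.

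\subsection{Admissible gradings}

\begin{thm}\label{thm:gradings}
For any $g\geq1$ and any grading $\gamma$ with $J\gamma=\pm\gamma J$, the following are equivalent:
\begin{itemize}
\item[i)] some Dirac operator has the property (M) with grading;
\item[ii)] almost every Dirac operator has the property (M);
\item[iii)] $|\tr(\gamma P_i)|\leq\frac12\tr\,P_i$ for $i=1,\bar1,2,3$.
\end{itemize}
In KO-dimension $6$, condition (iii) reads
\begin{equation}\label{eq:four}
\begin{aligned}
|t_e+2t_L-3t_u|&\leq4g\;,&\qquad |t_e+3t_d|&\leq2g\;,\\
|t_L+3t_Q|&\leq2g\;,& |t_u+t_d+2t_Q|&\leq2g\;.
\end{aligned}
\end{equation}
In the odd case, almost every Dirac operator has the property (M).
\end{thm}

\begin{proof}
No column is rigid, and (C2) is vacuous because each column contains a block of size at least $2$. The table shows that $\max_i m_{ij}/n_i=\frac14\dim K_j$ for every $j$. So (C1) says that $\tau_j\leq\frac12\dim K_j$, which always holds in the odd case. In the even case, conjugation by $J$ gives $\tr\,P_j=n_j\dim K_j$ and $|\tr(\gamma P_j)|=n_j\tau_j$. The equivalence now follows from Theorem~\ref{thm:main}.

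If $\epsilon''=-1$, then $\gamma$ has trace $-t_x$ on $V_{\bar x}$ and trace $0$ on $V_{11}$. Reading off $\tau_j$ from the four columns gives \eqref{eq:four}.
\end{proof}

The standard grading has $t_e=t_d=g$, so it is excluded for every $g$. If each $\gamma_x$ is $\pm1$, then \eqref{eq:four} says that $\gamma_e=-\gamma_d$, that $\gamma_L=-\gamma_Q$, and that $\gamma_u,\gamma_d,\gamma_Q$ are not all equal. This leaves six of the $32$ choices of signs. One of them is realized by the non-standard grading of \cite[\S5.2]{DD16}:
$$
\gns=+1\ \text{ on }\ V_\nu,V_e,V_Q,V_{\bar L},V_{\bar u},V_{\bar d}\;,\qquad
\gns=-1\ \text{ on }\ V_{\bar\nu},V_{\bar e},V_{\bar Q},V_L,V_u,V_d\;.
$$

\subsection{The grading selected by the Yukawa matrices}

Let $\Upsilon=(\Upsilon_\nu,\Upsilon_e,\Upsilon_u,\Upsilon_d)$ be four $g\times g$ matrices, and let $e_1,e_2$ be the standard basis of $\C^2$. We say that $D$ \emph{has Yukawa matrices} $\Upsilon$ if the only non-zero blocks of $P_2D_0(P_1+P_{\bar1})$ are among
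\begin{align*}
e_1\otimes\Upsilon_\nu&:V_\nu\to\C^2\otimes V_L\;,&e_2\otimes\Upsilon_e&:V_e\to\C^2\otimes V_L\;,\\
e_1\otimes\Upsilon_u&:V_u\to\C^2\otimes V_Q\;,&e_2\otimes\Upsilon_d&:V_d\to\C^2\otimes V_Q\;,
\end{align*}
and these four blocks are as displayed. For the operator of Chamseddine and Connes, these blocks and their adjoints make up all of $D_0$. Its Majorana term commutes with $A_F$ and does not enter $D_0$. The following condition on $\Upsilon$ holds generically.
\begin{itemize}
\item[(Y)] $\Upsilon_\nu$, $\Upsilon_u$ and $\Upsilon_d$ are invertible, and $\Upsilon_u\Upsilon_u^*$ and $\Upsilon_d\Upsilon_d^*$ have no common invariant subspace other than $0$ and $\C^g$.
\end{itemize}
Its second part says that quark mixing is irreducible. The same requirement appears in the study of the Hodge property in \cite{DS19}.

\begin{cor}\label{cor:unique}
In KO-dimension $6$, suppose that $D$ has the property (M) with grading, and has Yukawa matrices satisfying (Y). Then $\gamma=\pm\gns$.
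\end{cor}

\begin{proof}
Since $D_0$ is odd, $\gamma_Q\Upsilon_x=-\Upsilon_x\gamma_x$ for $x=u,d$. Hence $\gamma_Q$ commutes with $\Upsilon_u\Upsilon_u^*$ and $\Upsilon_d\Upsilon_d^*$, and is a scalar by (Y). Changing the sign of $\gamma$ if necessary, we have $\gamma_Q=1$, and then $\gamma_u=\gamma_d=-1$. Now \eqref{eq:four} forces $t_e=g$ and $t_L=-g$, that is, $\gamma_e=1$ and $\gamma_L=-1$. The block of $D_0$ from $\C^2\otimes V_L$ to $V_{11}$ is odd and has range $V_\nu$, so $\gamma=1$ on $V_\nu$. The relation $J\gamma=-\gamma J$ determines $\gamma$ on the antiparticles.
\end{proof}

\section{The Dirac operators of the Standard Model}\label{sec:dirac}

In this section $\gamma=\gns$ and $g$ is arbitrary. By \S\ref{sec:first}, the operator $D_0$ is given by the following arbitrary $g\times g$ flavor matrices and their adjoints. The index $\alpha=1,2$ refers to weak isospin and $c=1,2,3$ to color.
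$$
\begin{array}{c|l|c}
j&\text{flavor matrices}&T_j\\ \hline
1&Y_\nu^\alpha:V_\nu\to V_L,\quad Y_e^\alpha:V_e\to V_L,\quad \Omega:V_e\to V_{\bar\nu},&V_L\oplus V_{\bar\nu}\\
 &S^{\alpha c}:V_{\bar u}\to V_L,\quad \Delta_\nu^c:V_{\bar u}\to V_{\bar\nu}&\\[2pt]
\bar1&\Delta_e^c:V_{\bar d}\to V_{\bar e}&V_{\bar e}\\[2pt]
2&\Delta_L^c:V_{\bar Q}\to V_{\bar L}&V_{\bar L}\\[2pt]
3&Y_u^\alpha:V_u\to V_Q,\quad Y_d^\alpha:V_d\to V_Q&V_Q
\end{array}
$$
Call $V_\nu,V_e,V_{\bar u},V_{\bar d},V_{\bar Q},V_u,V_d$ the \emph{sources}. We regard each listed matrix of the $j$-th column as a map from a source to the space $T_j$. Let $\mathcal{P}_j\subset\End(T_j)$ be the set of products $FG^*$, where $F$ and $G$ are listed matrices of that column with the same source. This set is closed under adjoints.

\subsection{Classification}

\begin{thm}\label{thm:class}
A Dirac operator has the property (M) with grading if and only if:
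\begin{itemize}
\item[(a)] for each source, the listed matrices leaving it have no common null vector other than $0$;
\item[(b)] for each $j$, the only $\mathcal{P}_j$-invariant subspaces of $T_j$ are $0$ and $T_j$, where for $j=1$ we consider only subspaces of the form $W_L\oplus W_{\bar\nu}$.
\end{itemize}
It has the property (M) if and only if, in addition:
\begin{itemize}
\item[(c)] there are no $U,U'\in\U(g)$ such that $U\Delta_e^c=\Delta_L^cU'$ for $c=1,2,3$.
\end{itemize}
\end{thm}

\begin{proof}
We first show that (a) and (b) hold exactly when every column is irreducible under $A$, $\gamma$ and $X_j$. A common null vector on a source spans a non-trivial invariant family. If $W\subset T_j$ violates (b), assign to each source the subspace $\sum_GG^*W$, where $G$ runs over the matrices leaving it. Together with $W$, these subspaces form a non-trivial invariant family.

Conversely, assume (a) and (b), and take an invariant family. Its part in $T_j$ is $\mathcal{P}_j$-invariant, hence is $0$ or $T_j$. Passing to orthogonal complements, we may assume that it is $0$. Then its part in each source is annihilated by all the matrices leaving that source, and is $0$ by (a).

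The only two columns that are isomorphic as $A_{\C}$-modules are $K_{\bar1}$ and $K_2$. They are not isomorphic as graded modules, since $\gns$ has opposite signs on $V_{\bar e}$ and $V_{\bar L}$. The first statement follows from Prop.~\ref{prop:columns}.

Each column contains a non-zero space $V_{ij}$ on which $\gns$ is a scalar. By Lemma~\ref{lemma:ungraded}(i), its irreducibility does not depend on whether $\gamma$ is included. Finally, the unitaries $K_{\bar1}\to K_2$ commuting with $A$ are those of the form $U\oplus(1_3\otimes U')$. Such a unitary carries $X_{\bar1}$ to $X_2$ exactly when $U\Delta_e^c=\Delta_L^cU'$ for all $c$.
\end{proof}

For one generation the flavor matrices are numbers. We collect them into vectors $Y_x\in\C^2$, $\Delta_x\in\C^3$ and $S\in\C^6$.

\begin{cor}\label{cor:one}
Let $g=1$. The property (M) with grading holds if and only if $Y_\nu$, $Y_u$, $Y_d$, $\Delta_e$, $\Delta_L$ are all non-zero and at most one of $Y_e$, $\Omega$, $S$, $\Delta_\nu$ is zero. The property (M) holds if and only if, in addition, $\Delta_e\notin\U(1)\,\Delta_L$.
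\end{cor}

\begin{proof}
Condition (a) says that the first five vectors are non-zero, that $(Y_e,\Omega)\neq0$ and that $(S,\Delta_\nu)\neq0$. Condition (b) is vacuous for $j\neq1$. For $j=1$ it says that $Y_e$ and $\Omega$ are both non-zero, or $S$ and $\Delta_\nu$ are both non-zero. Condition (c) says that $\Delta_e\notin\U(1)\,\Delta_L$.
\end{proof}

The necessity of several of these non-vanishing conditions was already observed in \cite[\S6]{DD16} and \cite[\S2.3]{KL18}. The operator of \cite[\S6.1]{DD16} has $S=0$ and $\Delta_\nu=\Delta_e=\Delta_L=(\Delta,0,0)$, and the one of \cite[\S6.2]{DD16} differs from it by having $\Delta_e=(\Delta,\Gamma,0)$. Corollary~\ref{cor:one} gives both theorems proved there, without the assumption that $\Upsilon_\nu\neq\pm\Upsilon_u$ or $\Upsilon_e\neq\pm\Upsilon_d$.

\begin{cor}\label{cor:two}
If the property (M) with grading holds, then $\Delta_e^1,\Delta_e^2,\Delta_e^3$ span a space of dimension at least $\min(g,2)$. The same is true of $\Delta_L^1,\Delta_L^2,\Delta_L^3$.
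\end{cor}

\begin{proof}
By (a) the three matrices are not all zero. If they are multiples of one matrix $F$, then all their products are multiples of $FF^*$, which has an invariant line. By (b), this forces $g=1$.
\end{proof}

So for $g\geq2$ the property (M) fails, even with grading, whenever $\Delta_e$ is the product of a color vector and a matrix acting on generations. This is the form adopted in \cite[\S3]{KL18}.

\subsection{The least number of new terms}

By Prop.~\ref{prop:D0}, for $i\neq k$ the space $P_i\Omega^1P_k$ is a sum of copies of the simple bimodule $\Hom(\C^{n_k},\C^{n_i})$. The number of copies is the dimension of the span of the corresponding flavor matrices, where matrices of different columns with the same isospin and color indices are taken together. Therefore
$$
N(D):=\dim\C\Omega+\dim\mathrm{Span}\{S^{\alpha c}\}_{\alpha,c}+\dim\mathrm{Span}\{(\Delta_\nu^c,\Delta_e^c,\Delta_L^c)\}_{c}
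$$
counts, up to adjoints, the simple summands of $\Omega^1$ other than the Yukawa ones. It is the number of new multiplets of scalar fields. The two operators of \cite[\S6]{DD16} have $N=2$ and $N=3$.

Given $\Upsilon$, let $R\subset V_L$ be the smallest subspace that contains the range of $\Upsilon_e$ and is invariant under $\Upsilon_\nu\Upsilon_\nu^*$. Note that $R=V_L$ if $\Upsilon_e$ is invertible.

\begin{thm}\label{thm:min}
Let $\Upsilon$ be any four $g\times g$ matrices. There is a Dirac operator with Yukawa matrices $\Upsilon$ and the property (M) with grading if and only if (Y) holds. In that case the least value of $N(D)$ among such operators is
$$
\min(g,2)+1\quad\text{if }R=V_L\;,\qquad\qquad\min(g,2)+2\quad\text{if }R\neq V_L\;.
$$
This value is attained by operators that have the property (M), and whose new terms are arbitrarily small.
\end{thm}

\begin{proof}
Here $Y_\nu^1=\Upsilon_\nu$, $Y_e^2=\Upsilon_e$, $Y_u^1=\Upsilon_u$, $Y_d^2=\Upsilon_d$, and the other matrices $Y_x^\alpha$ vanish. Condition (Y) is the same as (a) for the sources $V_\nu,V_u,V_d$ together with (b) for $j=3$. So it is necessary.

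For the lower bounds, let $D$ have the property (M) with grading. By Corollary~\ref{cor:two}, the last term of $N(D)$ is at least $\min(g,2)$. If $\Omega$ and $S$ were both zero, the subspace $V_L\oplus0$ would violate (b). This gives the first bound. Now let $R\neq V_L$. Then $\Upsilon_e$ is singular, so $\Omega\neq0$ by (a). Also $S\neq0$, because otherwise $R\oplus V_{\bar\nu}$ would violate (b). This gives the second bound.

For the construction, assume (Y). Let $Z$ be the nilpotent Jordan block of size $g$, so that $Z=0$ if $g=1$. The matrices $Z$ and $Z^*$ have no common invariant subspace other than $0$ and $\C^g$. Put
$$
\Omega=1\;,\qquad(\Delta_\nu^c)_c=(\Delta_e^c)_c=(1,Z,0)\;,\qquad(\Delta_L^c)_c=(2,2Z,0)\;.
$$
If $R=V_L$, put $S=0$. Otherwise, let $S^{11}=1$ be the only non-zero component of $S$. Then $N(D)$ has the stated value.

Condition (a) holds because an invertible matrix leaves each source. Condition (b) holds for $j=3$ by (Y). It holds for $j=\bar1$ and $j=2$ because $\mathcal{P}_j$ contains non-zero multiples of $Z$ and $Z^*$ when $g\geq2$.

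For $j=1$, let $W_L\oplus W_{\bar\nu}$ be invariant. Then $W_{\bar\nu}$ is invariant under $Z$ and $Z^*$. Passing to the orthogonal complement if necessary, we may assume that $W_{\bar\nu}=V_{\bar\nu}$. Invariance under $\Upsilon_e\Omega^*$ and $\Upsilon_\nu\Upsilon_\nu^*$ gives $W_L\supset R$. If $R\neq V_L$, invariance under $S^{11}(\Delta_\nu^1)^*$ gives $W_L=V_L$. So $W_L=V_L$ in both cases, which proves (b).

Condition (c) holds because the equation for $c=1$ would give $U=2U'$. By Theorem~\ref{thm:class}, the property (M) is satisfied. Multiplying $\Omega$, $S$ and all the $\Delta$'s by the same positive number affects neither (a)--(c) nor $N(D)$.
\end{proof}

In particular, for one generation two new terms already give the property (M) without the grading. For three generations with generic Yukawa matrices, three new terms are necessary and sufficient.

\section{Some remarks on color and orientability}\label{sec:remarks}

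\subsection{Color symmetry}

An element $m\in\SU(3)$ acts on $H$ by $\rho(m):=uJuJ^{-1}$, where $u=(1,1,m)\in A_F$. Let $G_D$ be the group of those $m$ for which $\rho(m)$ commutes with $D$.

\begin{prop}
Let $D$ have the property (M) with grading.
\begin{itemize}
\item[i)] For every $g$ and every grading, and also in the odd case, $G_D\neq\SU(3)$.
\item[ii)] If $\gamma=\gns$, then $G_D$ is contained in a conjugate of $\SU(2)$ for $g=1$, and is trivial for $g\geq2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $m\in G_D$. The unitary $\rho(m)$ normalizes $A_{\C}$, so it commutes with $E(D)$ and hence with $D_0$. Since $JuJ^{-1}$ commutes with $D_0$, so does $u$.

(i) The average of $u$ over $\SU(3)$ is $1-P_3$. If $G_D=\SU(3)$, then $P_3$ commutes with $D_0$, and $P_3K_2$ is a proper non-zero invariant subspace of $K_2$. This contradicts Prop.~\ref{prop:columns}.

(ii) Define $\delta:\C^3\to M_g(\C)$ by $\delta(z)=\sum_cz_c\Delta_e^c$. On $K_{\bar1}$, the relation $[u,D_0]=0$ gives $\delta\circ m=\delta$. As $m$ is unitary, it fixes $(\ker\delta)^\perp$ pointwise. This space has dimension at least $\min(g,2)$ by Corollary~\ref{cor:two}, and an element of $\SU(3)$ that fixes a plane pointwise is the identity.
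\end{proof}

\subsection{Orientability}

The property (M) implies that $\gamma$ is a sum of operators $a_0[D,a_1]\cdots[D,a_p]$. In \cite[\S7.1]{DD16} it is left open whether the corresponding tensor can be chosen to be a Hochschild cycle. It cannot. The argument for positive degree is essentially one in Krajewski's thesis \cite{Kra99}, and the obstruction in degree zero is also known \cite{Ste06}. We record the proof in the present notation. For chains with coefficients in $A\otimes A^\circ$, where $A$ acts on the first factor, put
$$
\pi_D\big((a_0\otimes b)\otimes a_1\otimes\dots\otimes a_p\big):=a_0b\,[D,a_1]\cdots[D,a_p]\;.
$$

\begin{prop}
In KO-dimension $6$, for any $g$, $\gamma$ and $D$, no finite sum of Hochschild cycles is mapped to $\gamma$ by $\pi_D$.
\end{prop}

\begin{proof}
Since $A_F$ is semisimple and finite-dimensional over $\mathbb{R}$, every cycle of degree $p\geq1$ is a boundary. By the Leibniz rule, for any $p$-chain $c$ and any $a\in A_F$, the boundary of $c\otimes a$ is mapped by $\pi_D$ to $(-1)^p[\pi_D(c),a]$. So $E\circ\pi_D$ vanishes on cycles of positive degree.

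If $\gamma$ were the image of a sum of cycles, with component $c_0$ in degree zero, we would get $\gamma=E(\gamma)=E(\pi_D(c_0))$. The right-hand side lies in the algebra generated by $A_{\C}$ and $A_{\C}^\circ$, so it is a scalar on $V_{11}$. But $\gamma$ is an involution with trace zero on $V_{11}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Whether a finite real bimodule admits a Dirac operator with the property (M) depends only on its graded multiplicities, through the conditions of Theorem~\ref{thm:main}. For the Standard Model such operators exist with any number of generations. In KO-dimension $6$, generic Yukawa matrices force the grading of D'Andrea and D{\k a}browski, up to sign.

With this grading and the usual form of the Yukawa terms, the property (M) requires an invertible Dirac mass matrix for the neutrinos, invertible quark mass matrices and irreducible quark mixing. For $g\geq2$ it also requires at least three new multiplets of scalar fields, and a Dirac operator that preserves no non-trivial element of the color group. These statements concern the operator $D$ that defines the spectral triple. We have not studied the minima of the spectral action over its inner fluctuations, which need not have the property (M).

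\begin{thebibliography}{99}\itemsep=0pt\small

\bibitem{CCM07} A.H.~Chamseddine, A.~Connes and M.~Marcolli, \emph{Gravity and the standard model with neutrino mixing}, Adv. Theor. Math. Phys. 11 (2007), 991--1089.

\bibitem{CM08} A.~Connes and M.~Marcolli, \emph{Noncommutative Geometry, Quantum Fields and Motives}, AMS, 2008.

\bibitem{Dab17} L.~D{\k a}browski, \emph{On noncommutative geometry of the Standard Model: fermion multiplet as internal forms}, arXiv:1711.06492.

\bibitem{DDM21} L.~D{\k a}browski, F.~D'Andrea and A.M.~Magee, \emph{Twisted reality and the second-order condition}, arXiv:1912.13364.

\bibitem{DDS18} L.~D{\k a}browski, F.~D'Andrea and A.~Sitarz, \emph{The Standard Model in noncommutative geometry: fundamental fermions as internal forms}, arXiv:1703.05279.

\bibitem{DS19} L.~D{\k a}browski and A.~Sitarz, \emph{Fermion masses, mass-mixing and the almost commutative geometry of the Standard Model}, arXiv:1806.07282.

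\bibitem{DD16} F.~D'Andrea and L.~D{\k a}browski, \emph{The Standard Model in noncommutative geometry and Morita equivalence}, J. Noncommut. Geom. 10 (2016), 551--578; arXiv:1501.00156.

\bibitem{Kac80} V.G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980), 57--92.

\bibitem{Kra98} T.~Krajewski, \emph{Classification of finite spectral triples}, J. Geom. Phys. 28 (1998), 1--30.

\bibitem{Kra99} T.~Krajewski, \emph{Noncommutative geometry and fundamental interactions}, Ph.D. thesis (in French), arXiv:math-ph/9903047.

\bibitem{KL18} M.A.~Kurkov and F.~Lizzi, \emph{Clifford structures in noncommutative geometry and the extended scalar sector}, arXiv:1801.00260.

\bibitem{LP90} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem{LRV12} S.~Lord, A.~Rennie and J.C.~V\'arilly, \emph{Riemannian manifolds in noncommutative geometry}, J. Geom. Phys. 62 (2012), 1611--1638.

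\bibitem{PS98} M.~Paschke and A.~Sitarz, \emph{Discrete spectral triples and their symmetries}, J. Math. Phys. 39 (1998), 6191--6205.

\bibitem{Ply86} R.J.~Plymen, \emph{Strong Morita equivalence, spinors and symplectic spinors}, J. Operator Theory 16 (1986), 305--324.

\bibitem{Ser98} V.V.~Sergeichuk, \emph{Unitary and Euclidean representations of a quiver}, Linear Algebra Appl. 278 (1998), 37--62; arXiv:0709.2444.

\bibitem{Ste06} C.A.~Stephan, \emph{Almost-commutative geometry, massive neutrinos and the orientability axiom in KO-dimension 6}, arXiv:hep-th/0610097.

\end{thebibliography}

\end{document}
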